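\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}
\title[Gradient regularity for degenerate nonlocal equations]
{A direct proof of gradient regularity for degenerate fully nonlinear
nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the interior $C^{1,\alpha}$ regularity
theorem of Fang, R\u{a}dulescu and Zhang for fully nonlinear
integro-differential equations of order close to $2$ that degenerate with the
gradient. The difference between a solution and its Gaussian mollification is
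maximized over both the point and the scale, and the mollification is then used
as a test function. No compactness argument, improvement of flatness or
regularity theory for a limit equation is needed. The proof also reaches the
endpoint exponent and gives the correct dependence on the source term.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec0}

This paper is concerned with the interior regularity of viscosity solutions to
\begin{equation}
\label{main}
-\Phi(x,|Du|)\,\I_\sigma(u,x)=f(x)\quad\text{in } B_1\subset\R^N,
\end{equation}
where $f$ is bounded and continuous, and $\Phi\ge0$ may vanish together with the
gradient. The model case is $\Phi(x,t)=t^p$. Writing
$\delta^2u(x,y)=u(x+y)+u(x-y)-2u(x)$, the operator is
\[
\I_\sigma(u,x)=\inf_j\sup_i\frac12\int_{\R^N}\delta^2u(x,y)K_{ij}(y)\,dy,
\qquad K_{ij}(y)=C_{N,\sigma}\frac{a_{ij}(y)}{|y|^{N+\sigma}}.
\]
Here $1<\sigma<2$, the functions $a_{ij}$ are even and measurable, and
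$0<\lambda\le a_{ij}\le\Lambda$. The number $C_{N,\sigma}$ is the normalizing
constant of the fractional Laplacian, so $C_{N,\sigma}/(2-\sigma)$ lies between
two positive constants depending only on $N$. The behavior of $u$ at infinity is
measured by
\[
\|u\|_{L^1_\sigma(\R^N)}=\int_{\R^N}\frac{|u(y)|}{1+|y|^{N+\sigma}}\,dy.
\]

For uniformly elliptic nonlocal equations, Caffarelli and Silvestre
\cite{CS09,CS11} obtained H\"older and $C^{1,\alpha}$ estimates that are stable
as $\sigma\to2$. H\"older and Lipschitz bounds by the method of Ishii and Lions
\cite{IL90} were developed in \cite{BCI11,BCCI12}. For the degenerate local
equation $|Du|^pF(D^2u)=f$, H\"older continuity of the gradient is due to Imbert
and Silvestre \cite{IS13}, and the optimal exponent was found in \cite{ART15}.

Equation \eqref{main} with $\Phi(x,t)=t^p$ was treated by dos Prazeres and Topp
\cite{PT21}, who proved $C^{1,\alpha}$ regularity for $\sigma$ close to $2$.
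Double phase laws were considered in \cite{APS24,WJ}, and Fang, R\u{a}dulescu
and Zhang \cite[Theorem 1.1]{FRZ} covered the general functions $\Phi$ studied
here. For $\sigma$ near $2$, these works follow the scheme of \cite{IS13}. One
first proves a Lipschitz estimate for the equations with $Du$ replaced by
$Du+\eta$, uniformly in $\eta\in\R^N$ and $\sigma$. One then passes to a local
limit equation by compactness and removes its degeneracy. Finally, one iterates
an affine approximation while keeping track of the tails.

Our purpose is to prove the theorem of \cite{FRZ} by a maximum principle
argument instead.

\begin{theorem}
\label{thm1}
Assume $(A_1)$--$(A_5)$ of Section \ref{sec1}, and fix any $\oa\in(0,1)$. There
is $\sigma_0\in(1,2)$, depending only on $N,\lambda,\Lambda,\omega,\oa$, with
the following property. If $\sigma\in(\sigma_0,2)$ and
\begin{equation}
\label{alpha}
0<\alpha\le\min\Big\{\oa,\frac{\sigma-1}{1+s_2}\Big\},
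\end{equation}
then every viscosity solution $u\in C(\overline B_1)$ of \eqref{main} belongs to
$C^{1,\alpha}_{\rm loc}(B_1)$, and
\begin{equation}
\label{est}
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\Big(\|u\|_{L^\infty(B_1)}
+\|u\|_{L^1_\sigma(\R^N)}+\|f\|_{L^\infty(B_1)}^{\frac1{1+s_1}}
+\|f\|_{L^\infty(B_1)}^{\frac1{1+s_2}}\Big).
\end{equation}
The constant $C$ depends only on $N,\lambda,\Lambda,M,\overline M,\oa,\alpha$.
In particular, it is independent of $\sigma$.
\end{theorem}

The statement differs from that of \cite{FRZ} in two respects. First, the upper
bound in \eqref{alpha} is strict there, and $\oa\in(0,1)$ is the regularity
exponent of the limit equation $F(D^2h)=0$. Under $(A_5)$ this equation reads
$\inf_j\sup_ik_{ij}\Delta h=0$ (see \cite{PT21}), so its solutions are harmonic.
Our proof relies on this isotropy, and it allows every $\oa<1$. When $s_2>0$,
the choice $\oa=1/(1+s_2)$ gives the endpoint $\alpha=(\sigma-1)/(1+s_2)$.

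Second, the source term appears in \cite{FRZ} as
$\|f\|_\infty^{(\sigma-1)/(1+s_1)}$, and this power has to be corrected. To see
why, take $\Phi(x,t)=t^p$ with $p\in\{s_1,s_2\}$ and
$\I_\sigma=-(-\Delta)^{\sigma/2}$. The function $u=a\sin(kx_1)$, with $a,k>0$,
solves \eqref{main} with $\|f\|_\infty=c(k,p,\sigma)a^{1+p}$. It satisfies
$|Du(0)|=ak$ and $\|u\|_\infty+\|u\|_{L^1_\sigma}\le C(N)a$. Fixing a large $k$
and varying $a$, we find that the term containing $f$ must be at least a
multiple of $\|f\|_\infty^{1/(1+p)}$. Thus the power $(\sigma-1)/(1+s_1)$ fails
as $a\to\infty$, and neither power in \eqref{est} can be dropped. Estimate
\eqref{est} implies the printed one when $s_1=s_2$ and $\|f\|_\infty\le1$. It
always implies the bound with $1+\|f\|_\infty^{1/(1+s_1)}$, which is what the
normalization in \cite[Section 3.1]{FRZ} produces.

The idea of the proof is as follows. Let $u_t$ be the Gaussian mollification of
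$u$ at scale $t$, so that $\partial_tu_t=t\Delta u_t$. It suffices to bound
$|u-u_t|/t^{1+\alpha}$. Suppose that this quotient has a large maximum $L$ at
$(x_0,t)$, with $u(x_0)>u_t(x_0)$. Maximality in $x$ says that $u_t$ touches $u$
from above at $x_0$, up to a constant. Maximality in $t$ says that
\[
\Delta u_t(x_0)=-(1+\alpha)Lt^{\alpha-1}.
\]
A small tilt gives this test function a gradient of size at least $cLt^\alpha$.
For $\sigma$ near $2$, the equation then yields
$Lt^{1+\alpha-\sigma}\le Ct^{-\alpha s_2}$, that is, $L\le C$. To know that a
maximum exists we need some H\"older continuity of $u$, but its constant is
irrelevant, and a short argument provides it.

Several ingredients are borrowed. The description of H\"older spaces by the heat
semigroup is classical \cite{Tai64}, and mollification was used by Trudinger
\cite{Tru86} to prove Schauder estimates. Lemma \ref{lem1} is an instance of the
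Ishii--Lions method \cite{IL90,BCI11,PT21}, with jumps chosen as in the coupling
of Luo and Wang \cite{LW19}. Lemma \ref{lem3} is a smooth, one-sided variant of
the perturbation in \cite[Lemma 6]{IS13}. We are not aware of an earlier use of
the joint maximization in $(x,t)$ for equations of this type. No result from
these papers is assumed below.

Section \ref{sec1} contains the hypotheses, the notion of solution and a
normalization. Theorem \ref{thm1} is proved in Section \ref{sec2}.

\section{Preliminaries}
\label{sec1}

\subsection{Assumptions}
The hypotheses are those of \cite{FRZ}.
\begin{itemize}
\item[$(A_1)$] $u\in L^1_\sigma(\R^N)$.
\item[$(A_2)$] $f\in C(B_1)\cap L^\infty(B_1)$.
\item[$(A_3)$] $\Phi:B_1\times[0,\infty)\to[0,\infty)$ is continuous, and
$\overline M^{-1}\le\Phi(\cdot,1)\le\overline M$ for some $\overline M\ge1$.
\item[$(A_4)$] There are $0\le s_1\le s_2$ and $M\ge1$ such that, for $x\in B_1$
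and $0<t<\tau$,
\[
\frac{\Phi(x,t)}{t^{s_1}}\le M\frac{\Phi(x,\tau)}{\tau^{s_1}},\qquad
\frac{\Phi(x,\tau)}{\tau^{s_2}}\le M\frac{\Phi(x,t)}{t^{s_2}}.
\]
\item[$(A_5)$] There are numbers $k_{ij}\in[\lambda,\Lambda]$ and a
nondecreasing modulus of continuity $\omega$ such that
$|a_{ij}(y)-k_{ij}|\le\omega(|y|)$ for $|y|\le1$.
\end{itemize}
In $(A_5)$ the factor $C_{N,\sigma}$ has been taken out of the kernel, as the
condition $k_{ij}\in[\lambda,\Lambda]$ requires. From $(A_3)$ and $(A_4)$ we get
\begin{equation}
\label{Phi}
\Phi(x,t)\ge(M\overline M)^{-1}\min\{t^{s_1},t^{s_2}\}\quad\text{for } t>0.
\end{equation}

\subsection{Notions}
We say that a $C^2$ function $\varphi$ touches $u$ from above (below) in
$B_r(x)$ if the maximum (minimum) of $u-\varphi$ over this ball is attained at
its center. Put
\[
I^r_{ij}(u,\varphi,x)=\frac12\int_{B_r}\delta^2\varphi(x,y)K_{ij}(y)\,dy
+\frac12\int_{B_r^c}\delta^2u(x,y)K_{ij}(y)\,dy
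\]
and $\I^r=\inf_j\sup_iI^r_{ij}$.

\begin{definition}
A function $u\in C(\overline B_1)\cap L^1_\sigma(\R^N)$ is a viscosity solution
of \eqref{main} if
\[
-\Phi(x,|D\varphi(x)|)\,\I^r(u,\varphi,x)\le f(x)
\]
whenever $\varphi$ touches $u$ from above in $B_r(x)\subset B_1$, and the
reverse inequality holds whenever $\varphi$ touches $u$ from below.
\end{definition}

Since $\I^r(u,\varphi,x)$ is monotone in $r$ as long as $\varphi$ touches $u$,
it is equivalent to require this only for small $r$.

Let $u$ be a viscosity solution, and let $Q$ be the sum in parentheses in
\eqref{est}. We may suppose that $Q>0$. By \eqref{Phi},
\[
\frac{|f(x)|}{Q\,\Phi(x,Q|p|)}\le M\overline M\,(1+|p|^{-s_2})
\quad\text{for } p\ne0.
\]
If $|x|<7/8$ and $|x+y|\ge1$, then $|y|\ge|x+y|/8$. Hence, for such $x$ and for
$r\le1/8$, redefining $u/Q$ to be zero outside $B_1$ changes
$I^r_{ij}(u/Q,\varphi,x)$ by at most $C(N,\Lambda)$. We call
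$Q^{-1}u\chi_{B_1}$ a \emph{normalized solution}, and denote it again by $u$.

Thus $|u|\le1$ in $\R^N$, and there is $C_1=C_1(N,\Lambda,M,\overline M)$ such
that, for $x\in B_{7/8}$, $r\le1/8$ and $p=D\varphi(x)\ne0$,
\begin{equation}
\label{ineq}
\begin{cases}
\I^r(u,\varphi,x)\ge-C_1(1+|p|^{-s_2})
&\text{if $\varphi$ touches $u$ from above in $B_r(x)$},\\[1mm]
\I^r(u,\varphi,x)\le C_1(1+|p|^{-s_2})
&\text{if $\varphi$ touches $u$ from below in $B_r(x)$}.
\end{cases}
\end{equation}
The function $-u$ has the same properties with $\sup_j\inf_i$ in place of
$\inf_j\sup_i$. All our bounds are uniform in $(i,j)$, so we are free to change
the sign of $u$.

\section{$C^{1,\alpha}$-regularity for $\sigma$ close to $2$}
\label{sec2}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on
$N,\lambda,\Lambda,\oa$.

\subsection{Three elementary lemmas}
The first lemma will serve only to show that a certain supremum is attained.

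\begin{lemma}
\label{lem1}
Let $u$ be a normalized solution. There is $H<\infty$, which may depend on
$\sigma$ and $C_1$, such that $|u(x)-u(y)|\le H|x-y|^{1/2}$ for all
$x\in\overline B_{3/4}$ and $y\in\R^N$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta\ge0$ with $\zeta=0$ in $B_{3/4}$ and $\zeta=2$ outside
$B_{4/5}$, and let $g(z)=H|z|^{1/2}$. By the symmetry between $u$ and $-u$, it
suffices to show that, for large $H$,
\[
\Psi(x,y):=u(x)-u(y)-g(x-y)-\zeta(x)\le0\quad\text{in }\R^N\times\R^N.
\]
Where $\Psi>0$ we have $|x|<4/5$ and $0<|x-y|<4/H^2$. So, if $H\ge8$, a positive
supremum is attained at some $x,y\in B_{7/8}$ with $0<|x-y|<1/16$. Put $b=x-y$.

For $r<|b|/2$, the function $\varphi_1=g(\cdot-y)+\zeta$ touches $u$ from above
in $B_r(x)$, and $\varphi_2=-g(x-\cdot)$ touches $u$ from below in $B_r(y)$. For
large $H$ their gradients at $x$ and $y$ have length at least $1$. By
\eqref{ineq},
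\begin{equation}
\label{diff}
-4C_1\le\sup_{i,j}\big(I^r_{ij}(u,\varphi_1,x)-I^r_{ij}(u,\varphi_2,y)\big).
\end{equation}

Compare $\Psi(x,y)$ first with $\Psi(x\pm z,y\pm z)$, and then with
$\Psi(x\pm z,y)$ and $\Psi(x,y\pm z)$. This gives, for every $z$,
\[
\delta^2u(x,z)-\delta^2u(y,z)\le\delta^2\zeta(x,z)+\min\{0,2\delta^2g(b,z)\}.
\]
If $|z-b|\le|b|/16$, then
\[
\delta^2g(b,z)\le H|b|^{1/2}\Big(\frac{\sqrt{33}}4+\frac14-2\Big)
\le-\frac14H|b|^{1/2}.
\]
The integrals over $B_r$ in \eqref{diff} tend to $0$ as $r\to0$, uniformly in
$i,j$. Therefore
\[
-4C_1\le C-c(2-\sigma)H|b|^{\frac12-\sigma}\le C-c(2-\sigma)H,
\]
which is false for large $H$.
\end{proof}

Let $G_t(x)=(2\pi t^2)^{-N/2}e^{-|x|^2/(2t^2)}$ and $u_t=G_t*u$. Then
\[
\partial_tu_t=t\Delta u_t,\qquad G_t*u_t=u_{\sqrt2t}.
\]
For $0<\alpha\le\oa$ and $0\le\varepsilon\le1$, set
$m(t)=t^{1+\alpha}+\varepsilon t^{1/4}$. We shall use that
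\begin{equation}
\label{m}
m(t)\ge t^{1+\alpha},\qquad tm'(t)\ge\tfrac14m(t),\qquad
m(Rt)\le R^{1+\oa}m(t)\quad\text{for } R\ge1.
\end{equation}
The second lemma does not involve the equation.

\begin{lemma}
\label{lem2}
Let $|u|\le1$ in $\R^N$, $0<\rho\le1$ and $A\ge\rho^{-2}$. Suppose that
$|u-u_t|\le Am(t)$ in $B_{3\rho}(x_0)$ for all $t\in(0,1]$. Then:
\begin{itemize}
\item[(a)] $|D^\ell u_t|\le CAm(t)t^{-\ell}$ in $B_{2\rho}(x_0)$, for $\ell=2,3$
and $t\in(0,1]$;
\item[(b)] $|\delta^2u(x,y)|\le CAm(|y|)$ for $x\in B_\rho(x_0)$ and $y\in\R^N$;
\item[(c)] if $\varepsilon=0$, then
$\|u\|_{C^{1,\alpha}(B_{2\rho}(x_0))}\le CA/\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in B_{2\rho}(x_0)$ and $\tau\in(0,1]$. For every $y\in\R^N$ we have
\[
|u-u_\tau|(y)\le Am(\tau)+2A|y-x|^2,
\]
because $A|y-x|^2\ge1$ outside $B_{3\rho}(x_0)$. Since $\tau^2\le m(\tau)$, it
follows that, for $\ell=1,2,3$,
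\begin{equation}
\label{block}
|D^\ell(u_\tau-u_{\sqrt2\tau})(x)|=|(D^\ell G_\tau)*(u-u_\tau)(x)|
\le CAm(\tau)\tau^{-\ell}.
\end{equation}

(a) Add \eqref{block} over the scales $\tau=2^{n/2}t\le1$, $n\ge0$. By \eqref{m}
and $1+\oa<\ell$, the sum is at most $CAm(t)t^{-\ell}$. The remaining term is
$D^\ell u_\tau$ with $\tau>1$, and it is bounded by $C\le CAm(t)t^{-\ell}$.

(b) If $0<t=|y|<\rho$, write $u=(u-u_t)+u_t$ and use the hypothesis and (a). If
$|y|\ge\rho$, then $|\delta^2u|\le4\le4Am(|y|)$.

(c) Add \eqref{block} with $\ell=1$ over $\tau=2^{-n/2}t$, $n\ge1$. The series
converges uniformly, so $u\in C^1(B_{2\rho}(x_0))$ and
$|Du-Du_t|\le CAt^\alpha/\alpha$ there. Taking $t=1$ bounds $Du$. Taking
$t=|x-y|\le1$ and using (a) gives $|Du(x)-Du(y)|\le CA|x-y|^\alpha/\alpha$.
\end{proof}

The third lemma moves a test function away from the region where the equation
degenerates.

\begin{lemma}
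\label{lem3}
Let $w\in C(\overline B_2)$ and $v\in C^3(\overline B_2)$ satisfy
\[
w\le v,\qquad w(0)=v(0),\qquad\Delta v(0)\le-\tfrac15,\qquad
|D^2v|+|D^3v|\le C_0.
\]
Then there are $z_0\in B_1$ and a function $\varphi\in C^3(\overline B_2)$ that
touches $w$ from above in $B_1(z_0)$, such that
\[
|D\varphi(z_0)|\ge c,\qquad\Delta\varphi(z_0)\le-\tfrac1{20},\qquad
|D^2\varphi|+|D^3\varphi|\le C.
\]
Here $c$ and $C$ depend only on $N$ and $C_0$.
\end{lemma}

\begin{proof}
Let $\kappa=1/(20N)$. The matrix $D^2v(0)$ has a unit eigenvector $e$ with
eigenvalue $\mu\le-4\kappa$. Choose the sign of $e$ so that
$\partial_ev(0)\le0$. For $\theta\in(0,1)$, put
\[
\varphi(z)=v(z)+\kappa\big(|z|^2-\theta\,e\cdot z\big),
\]
and let $z_0$ maximize $w-\varphi$ over $\overline B_2$. Then
\[
0\le(w-\varphi)(z_0)\le\kappa\big(\theta\,e\cdot z_0-|z_0|^2\big),
\]
so $e\cdot z_0\ge0$ and $|z_0|\le\theta$. By Taylor's formula,
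\begin{align*}
\partial_e\varphi(z_0)&\le\partial_ev(0)+(\mu+2\kappa)\,e\cdot z_0
+C\theta^2-\kappa\theta\le C\theta^2-\kappa\theta,\\
\Delta\varphi(z_0)&\le-\tfrac15+C\theta+2N\kappa=-\tfrac1{10}+C\theta.
\end{align*}
It remains to fix $\theta$ small in terms of $N$ and $C_0$.
\end{proof}

\subsection{H\"older continuity of the gradient}

\begin{proposition}
\label{pro}
There is $\sigma_0=\sigma_0(N,\lambda,\Lambda,\omega,\oa)\in(1,2)$ such that, if
$\sigma\in(\sigma_0,2)$ and \eqref{alpha} holds, then every normalized solution
satisfies
\[
|u-u_t|\le C(1+C_1)\,t^{1+\alpha}\quad\text{in } B_{5/8},\text{ for all }t\in(0,1].
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1]$ in the definition of $m$. Let
$d(x)=\frac9{16}-|x|^2$ and
\[
L=\sup\Big\{\frac{d(x)^2\,|u(x)-u_t(x)|}{m(t)}:\
x\in\overline B_{3/4},\ 0<t\le1\Big\}.
\]
We prove that $L\le C(1+C_1)$, with $C$ independent of $\varepsilon$. The
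proposition then follows by letting $\varepsilon\to0$. We may suppose that $L$
exceeds any given constant depending only on $N,\lambda,\Lambda,\oa$.

\medskip
\textbf{Step 1. The extremal point and scale.}
By Lemma \ref{lem1}, the quotient above is at most $CHt^{1/4}/\varepsilon$. It
is also continuous, so $L$ is finite and is attained at some $(x_0,t)$ with
$d_0:=d(x_0)>0$. Changing the sign of $u$ if necessary, we have
\[
u(x_0)-u_t(x_0)=Am(t)=:h,\qquad\text{where } A=L/d_0^2.
\]
Since $At^2\le h\le2$, we get $t^2/d_0^2\le2/L$. Put $\rho=d_0/12$. As $L$ is
large, $t\le\rho/2<1/8$ and $4A\ge\rho^{-2}$. In $B_{3\rho}(x_0)$ we have
$d_0/2\le d\le3d_0/2$, and hence $|u-u_\tau|\le4Am(\tau)$ for all
$\tau\in(0,1]$. Thus Lemma \ref{lem2} applies with $4A$ in place of $A$.

\medskip
\textbf{Step 2. The test function.}
The function $\tau\mapsto u(x_0)-u_\tau(x_0)-Am(\tau)$ has an interior maximum
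at $\tau=t$. By the heat equation and \eqref{m},
\begin{equation}
\label{key}
t^2\Delta u_t(x_0)=t\,\partial_tu_t(x_0)=-Atm'(t)\le-h/4.
\end{equation}
Define $w$ on $\R^N$, and $q$ and $v$ on $\overline B_2$, by
\[
w(z)=\frac{u(x_0+tz)}h,\qquad q(z)=\frac{d_0^2}{d(x_0+tz)^2},\qquad
v(z)=\frac{u_t(x_0+tz)}h+q(z).
\]
The definition of $L$ gives $w\le v$ in $\overline B_2$, and $w(0)=v(0)$.
Differentiating $q$, we find
\[
|D^2q|+|D^3q|\le Ct^2/d_0^2\le C/L.
\]
So Lemma \ref{lem2}(a) gives $|D^2v|+|D^3v|\le C$, and \eqref{key} gives
$\Delta v(0)\le-\frac14+C/L\le-\frac15$.

Let $z_0$ and $\varphi$ be given by Lemma \ref{lem3}, and put $x_1=x_0+tz_0$.
Then $\psi(x)=h\varphi((x-x_0)/t)$ touches $u$ from above in $B_t(x_1)$. Since
$h\ge Lt^{1+\alpha}$ and $L$ is large,
\begin{equation}
\label{grad}
|D\psi(x_1)|\ge ch/t\ge cLt^\alpha\ge t^\alpha.
\end{equation}

\medskip
\textbf{Step 3. The equation.}
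A change of variables gives
$I^t_{ij}(u,\psi,x_1)=\frac12C_{N,\sigma}ht^{-\sigma}J_{ij}$, where
\[
J_{ij}=\int_{B_1}\delta^2\varphi(z_0,y)\frac{a_{ij}(ty)}{|y|^{N+\sigma}}\,dy
+\int_{B_1^c}\delta^2w(z_0,y)\frac{a_{ij}(ty)}{|y|^{N+\sigma}}\,dy.
\]
For $|y|\le1$, Taylor's formula and $(A_5)$ yield
\[
\delta^2\varphi(z_0,y)\,a_{ij}(ty)\le k_{ij}\,D^2\varphi(z_0)y\cdot y
+C|y|^2\big(|y|+\omega(|y|)\big).
\]
For $|y|\ge1$, Lemma \ref{lem2}(b) and \eqref{m} yield
\[
|\delta^2w(z_0,y)|\le C\frac{m(t|y|)}{m(t)}\le C|y|^{1+\oa}.
\]
Every matrix $X$ satisfies
$(2-\sigma)\int_{B_1}(Xy\cdot y)|y|^{-N-\sigma}dy=|B_1|\operatorname{Tr}X$.
Therefore, for $\sigma>1+\oa$,
\[
(2-\sigma)J_{ij}\le|B_1|k_{ij}\Delta\varphi(z_0)+CE(\sigma)
\le-\frac{\lambda|B_1|}{20}+CE(\sigma),
\]
where
\[
E(\sigma)=(2-\sigma)\int_0^1\big(r+\omega(r)\big)r^{1-\sigma}\,dr
+\frac{2-\sigma}{\sigma-1-\oa}.
\]
The probability measures $(2-\sigma)r^{1-\sigma}dr$ on $(0,1)$ concentrate at
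$0$ as $\sigma\to2$, so $E(\sigma)\to0$. Choose $\sigma_0\in(1+\oa,2)$ so that
$CE(\sigma)\le\lambda|B_1|/40$ for $\sigma>\sigma_0$. Then, for all $i,j$,
\[
I^t_{ij}(u,\psi,x_1)\le-cht^{-\sigma}\le-cLt^{1+\alpha-\sigma}.
\]
Comparing this with \eqref{ineq} and \eqref{grad}, we obtain
\[
cLt^{1+\alpha-\sigma}\le C_1\big(1+t^{-\alpha s_2}\big)
\le2C_1t^{1+\alpha-\sigma}.
\]
The last inequality holds because $t\le1$ and $\alpha s_2\le\sigma-1-\alpha$ by
\eqref{alpha}. Hence $L\le CC_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{pro}, the normalized solution satisfies the hypothesis of
Lemma \ref{lem2} at every $x_0\in B_{1/2}$, with $\varepsilon=0$, $\rho=1/24$
and $A=C(1+C_1)$. Part (c) of that lemma bounds its $C^{1,\alpha}(B_{1/2})$ norm
by $C(1+C_1)/\alpha$. Multiplying by $Q$ gives \eqref{est}.

Finally, if $\overline B_r(x_0)\subset B_1$, then $u(x_0+r\,\cdot)$ solves an
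equation satisfying $(A_1)$--$(A_5)$ in which, among the structural constants,
only $\overline M$ has changed. Since $\sigma_0$ does not depend on
$\overline M$, we conclude that $u\in C^{1,\alpha}_{\rm loc}(B_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS24} P.D.S. Andrade, D.S. dos Prazeres and M.S. Santos, Regularity
estimates for fully nonlinear integro-differential equations with
nonhomogeneous degeneracy, Nonlinearity 37 (2024); arXiv:2302.00423.

\bibitem{ART15} D.J. Ara\'ujo, G.C. Ricarte and E.V. Teixeira, Geometric
gradient estimates for solutions to degenerate elliptic equations, Calc. Var.
Partial Differential Equations 53 (2015), 605--625.

\bibitem{BCCI12} G. Barles, E. Chasseigne, A. Ciomaga and C. Imbert, Lipschitz
regularity of solutions for mixed integro-differential equations,
J. Differential Equations 252 (2012), 6012--6060.

\bibitem{BCI11} G. Barles, E. Chasseigne and C. Imbert, H\"older continuity of
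solutions of second-order non-linear elliptic integro-differential equations,
J. Eur. Math. Soc. 13 (2011), 1--26.

\bibitem{CS09} L. Caffarelli and L. Silvestre, Regularity theory for fully
nonlinear integro-differential equations, Comm. Pure Appl. Math. 62 (2009),
597--638.

\bibitem{CS11} L. Caffarelli and L. Silvestre, Regularity results for nonlocal
equations by approximation, Arch. Ration. Mech. Anal. 200 (2011), 59--88.

\bibitem{PT21} D. dos Prazeres and E. Topp, Interior regularity results for
fractional elliptic equations that degenerate with the gradient,
J. Differential Equations 300 (2021), 814--829.

\bibitem{FRZ} Y. Fang, V.D. R\u{a}dulescu and C. Zhang, Regularity for a class
of degenerate fully nonlinear nonlocal elliptic equations, arXiv:2408.15559.

\bibitem{IS13} C. Imbert and L. Silvestre, $C^{1,\alpha}$ regularity of
solutions of some degenerate fully non-linear elliptic equations, Adv. Math. 233
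(2013), 196--206.

\bibitem{IL90} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations, J. Differential Equations
83 (1990), 26--78.

\bibitem{LW19} D. Luo and J. Wang, Refined basic couplings and Wasserstein-type
distances for SDEs with L\'evy noises, Stochastic Process. Appl. 129 (2019),
3129--3173.

\bibitem{Tai64} M.H. Taibleson, On the theory of Lipschitz spaces of
distributions on Euclidean $n$-space. I, J. Math. Mech. 13 (1964), 407--479.

\bibitem{Tru86} N.S. Trudinger, A new approach to the Schauder estimates for
linear elliptic equations, Proc. Centre Math. Anal. Austral. Nat. Univ. 14
(1986), 52--59.

\bibitem{WJ} J. Wang and F. Jiang, Regularity of solutions for degenerate or
singular fully nonlinear integro-differential equations, arXiv:2408.14779.

\end{thebibliography}
\end{document}
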